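# Universality of the complex Marčenko–Pastur law for non-Hermitian Wishart random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ and $Y$ be $n\times m$ matrices whose pairs of entries $(x_{ij},y_{ij})$ are independent and identically distributed. For Gaussian entries, the limiting eigenvalue density of $XY^*$ was found by Kanzieper and Singh and, in the correlated case, by Akemann, Byun and Kang, who conjectured that it is universal. We prove this conjecture, with almost sure convergence, assuming only finite variances. The entries may be real or complex, discrete or continuous, and $x_{ij}$ may depend on $y_{ij}$ in any way. The law extends to arbitrarily long time series, $m/n\to\infty$, if and only if the product $x_{ij}y_{ij}$ is square integrable. The main step shows that $XY^*-z$ is very unlikely to be nearly singular at many neighbouring points $z$ at once.

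## 1. Introduction

### 1.1. Gaussian non-Hermitian Wishart matrices: A brief overview

Suppose that two systems are each observed through $n$ channels at $m\ge n$ instants, and that the records are stored in $n\times m$ matrices $X$ and $Y$. Their cross-correlations are described by the non-Hermitian matrix $XY^*$. To read information from its eigenvalues, one must first know the spectrum produced by noise alone.

Kanzieper and Singh (2010) solved this problem for independent standard complex Gaussian entries, a model related to that of Osborn (2004). As $n/m\to\gamma\in(0,1]$, the eigenvalues of $XY^*/\sqrt{nm}$ fill the unit disc with density
$$
\frac{1}{\pi\sqrt{4\gamma|w|^2+(1-\gamma)^2}}. \tag{1.1}
$$
This is their complex-plane analogue of the Marčenko–Pastur law; see also Burda *et al* (2010).

Akemann, Byun and Kang (2021) allowed a correlation $\tau=\mathbb E\,x_{ij}\bar y_{ij}\in[0,1)$; see also Vinayak and Benet (2014). For $\gamma\in[0,1]$, let $\mu_{\gamma,\tau}$ be the measure with density
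$$
\frac{1}{\pi(1-\tau^2)\sqrt{4|\sqrt\gamma\,w+\tau|^2+(1-\tau^2)^2(1-\gamma)^2}} \tag{1.2}
$$
on the ellipse
$$
\Big(\frac{\operatorname{Re}w-\tau\sqrt\gamma}{1+\tau^2}\Big)^2+\Big(\frac{\operatorname{Im}w}{1-\tau^2}\Big)^2\le1 .
$$
After an affine change of variable, their Theorem 1 reads as follows.

**Gaussian law.** *Let $(x_{ij},y_{ij})$ be independent, circularly symmetric complex Gaussian pairs with unit variances and correlation $\tau$, and let $n/m\to\gamma\in(0,1]$. Then the expected eigenvalue distribution of $(XY^*-m\tau I)/\sqrt{nm}$ converges weakly to $\mu_{\gamma,\tau}$.*

At $\tau=0$ one recovers Eq. (1.1). At $\gamma=0$ the measure is uniform on an ellipse.

### 1.2. Non-Hermitian Wishart matrices with arbitrary entries

#### 1.2.1. Motivation and definitions

Real data are seldom Gaussian. Akemann, Byun and Kang conjectured that their law persists when $X=\sqrt{1+\tau}\,P+\sqrt{1-\tau}\,Q$ and $Y=\sqrt{1+\tau}\,P-\sqrt{1-\tau}\,Q$, where $P$ and $Q$ have general i.i.d. entries. The closest results known to us are the following.

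- Independent factors were treated by Götze and Tikhomirov (2010) and O'Rourke and Soshnikov (2011) in the square case, and by Tikhomirov (2011) in the rectangular case.
- Kafetzopoulos (2023) obtained the correlated law, also on local scales, for $m=n$ and entries with bounded densities.
- Han (2026) proved convergence in probability for all $*$-polynomials in square i.i.d. matrices with bounded densities and $2+\varepsilon$ moments, extending the Gaussian theorem of Collins *et al* (2026). This applies to the above model when $m$ is a fixed multiple of $n$.
- Han and Song (2026) proved an elliptic law for symmetric doubly stochastic variance profiles. The chiral matrix $\left(\begin{smallmatrix}0&X\\Y^*&0\end{smallmatrix}\right)$ has such a profile only when $m=n$. We claim no priority for the limiting law in that case.

We consider a more general model. Let $(\xi,\eta)$ be any random vector in $\mathbb C^2$ with
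$$
\mathbb E\xi=\mathbb E\eta=0,\qquad \mathbb E|\xi|^2=\mathbb E|\eta|^2=1,\qquad \tau=\mathbb E\,\xi\bar\eta\in[0,1). \tag{1.3}
$$
A complex correlation is made nonnegative by multiplying $\eta$ by a phase. The excluded value $\tau=1$ is the classical Hermitian case $Y=X$.

Let the pairs $(x_{ij},y_{ij})$ be independent copies of $(\xi,\eta)$. Let $m=m(n)\ge n$ with $n/m\to\gamma\in[0,1]$, and put
$$
W=\frac{X\Pi Y^*-m\tau I}{\sqrt{nm}},\qquad \Pi=I\quad\text{or}\quad\Pi=I-\frac1m\mathbf 1\mathbf 1^T . \tag{1.4}
$$
The second choice subtracts the sample means, so it also covers data with nonzero means. We write $\mu_W$ for the empirical eigenvalue distribution of $W$. Matrices of different sizes may be coupled arbitrarily.

The size of the diagonal of $W$ is measured by
$$
\kappa_n=\frac1{\sqrt{nm}}\,\mathbb E\Big|\sum_{j=1}^m(x_{1j}\bar y_{1j}-\tau)\Big| .
$$
If $\gamma>0$, then $\kappa_n\to0$ by the $L^1$ law of large numbers. If $\mathbb E|\xi\eta|^2<\infty$, then $\kappa_n=O(n^{-1/2})$ for every $m(n)$.

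#### 1.2.2. Main results and discussion

*(i) The limiting law.*

**Theorem 1.** *Assume Eq. (1.3). If $\gamma>0$, then almost surely $\mu_W\to\mu_{\gamma,\tau}$ weakly. The same holds for $\gamma=0$ provided $\kappa_n\to0$.*

The proof is in Section 2.3. It settles the conjecture under the finite variance hypothesis of the circular law (Tao and Vu 2010). The theorem includes real time series, $\pm1$ entries, nonlinear relations between $\xi$ and $\eta$, and the complex symmetric matrices $XX^T$. For independent $X$ and $Y$ it gives Eq. (1.1) for all $\gamma\in[0,1]$ with no further hypothesis.

The restriction $m\ge n$ is harmless. For $m<n$, the spectrum of $XY^*$ consists of $n-m$ zeros and the spectrum of $X^T(Y^T)^*$, which is a matrix of the same kind.

*(ii) The exact condition for long time series.*

**Theorem 2.** *Assume Eq. (1.3). The conclusion of Theorem 1 holds for every sequence $m(n)\ge n$ with $n/m\to0$ if and only if $\mathbb E|\xi\eta|^2<\infty$.*

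See Section 2.4.

*(iii) The pseudospectrum contains no small circle.*

**Theorem 3.** *Assume Eq. (1.3) and $\sup_n\kappa_n<\infty$, and fix $z_0\in\mathbb C$. With probability at least $1-Cn^{-2}$, there is a point $z$ such that*
$$
|z-z_0|=n^{-3},\qquad s_{\min}(W-z)> e^{-\log^4n}.
$$

This is the main new ingredient, and it is proved in Section 2.2. The usual form of the Hermitisation method (Girko 1984; Bordenave and Chafaï 2012) bounds the least singular value at a prescribed point. For discrete, correlated entries this leads to delicate inverse Littlewood–Offord problems (Nguyen and O'Rourke 2015). Logarithmic potentials are upper semicontinuous, however, so one good point near each $z_0$ is enough. Failure at all nearby points imposes many independent constraints on a single row of $(X,Y)$, and a crude small-ball estimate rules this out.

Several tools are borrowed. The distance estimates of Appendix A follow Tao and Vu (2010), with the deletion of a column used for elliptic matrices by Nguyen and O'Rourke (2015). The decoupling step goes back to Costello, Tao and Vu (2006). The moment calculation of Appendix B is a variant of that of Bhattacharjee, Bose and Dey (2021). A different way around quantitative least singular value bounds was found by Sah, Sahasrabudhe and Sawhney (2025).

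## 2. Spectral theory for arbitrary entries

### 2.1. Notation and a priori bounds

Throughout, $n$ is large. Constants $c,C>0$, and those implied by $O(\cdot)$, may depend on the law of $(\xi,\eta)$, on $\sup_n\kappa_n$ and on $z_0$. We put $\zeta=\bar\eta$ and $Z=\bar Y$, so that $Y^*=Z^T$. The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_{\rm tr}$.

For $t>0$, let $\operatorname{rk}_t(M)$ be the number of singular values of $M$ that are at least $t$. Equivalently, it is the largest dimension of a subspace on which $\|Mv\|\ge t\|v\|$. It is invariant under transposition, does not increase on passing to a submatrix, and changes by at most $l$ under a perturbation of rank $l$. The min–max principle also gives
$$
\operatorname{rk}_{s+t}(M+N)\le\operatorname{rk}_s(M)+\operatorname{rk}_t(N),\qquad
\operatorname{rk}_{st}(MN)\le\operatorname{rk}_t(N)\ \text{ if }\|M\|\le s, \tag{2.1}
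$$
$$
\operatorname{rk}_{st}(MN)\ge\operatorname{rk}_s(M)+\operatorname{rk}_t(N)-p, \tag{2.2}
$$
where $p$ is the number of columns of $M$.

Write $W=W^\circ+D+F$. Here $W^\circ$ is the off-diagonal part of $XY^*/\sqrt{nm}$, the matrix $D$ is diagonal, and $F$ is either $0$ or $-(X\mathbf 1)(Y\mathbf 1)^*/(m\sqrt{nm})$. Then
$$
\mathbb E\|W^\circ\|_{\rm HS}^2=n-1,\qquad \mathbb E\|D\|_{\rm tr}=n\kappa_n,\qquad \mathbb E\|F\|_{\rm tr}\le1. \tag{2.3}
$$
Consequently
$$
\mathbb E\|W\|_{\rm tr}\le Cn,\qquad \mathbb P(\|W\|>n^4)\le Cn^{-3}. \tag{2.4}
$$

We use three lemmas from the appendices: a small-ball bound (Lemma 1), a bound on all but the smallest few singular values (Lemma 2), and the convergence of singular value distributions (Lemma 3).

### 2.2. The pseudospectrum: Proof of Theorem 3

Set
$$
k=\lceil\log^2n\rceil,\qquad d=20k,\qquad \varepsilon=e^{-\log^4n},\qquad\delta=\sqrt\varepsilon,\qquad r=n^{-3}.
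$$
Note that $\delta$ is much smaller than any quantity of the form $n^{-O(d)}=e^{-O(\log^3n)}$.

Let $\mathcal Z$ consist of $n^3$ equally spaced points on the circle $|z-z_0|=r$. Their mutual distances are at least $n^{-6}$. We bound the probability that
$$
s_{\min}(W-z)\le\varepsilon\quad\text{for all }z\in\mathcal Z. \tag{2.5}
$$

#### 2.2.1. Reduction to a single row

Let $E_i(z)$ be the event that some $u\in\mathbb C^n$ satisfies
$$
u_i=1,\qquad\|u\|\le2\sqrt n,\qquad\|u^T(W-z)\|\le2n\varepsilon. \tag{2.6}
$$
We claim that Eq. (2.5) implies $E_i(z)$ for one and the same $i$ at $2d$ consecutive points of $\mathcal Z$.

The entries of the adjugate $\operatorname{adj}(W-z)$ are polynomials in $z$ of degree less than $n$. Let $\mathfrak m>0$ be the maximum of their moduli over the disc $|z-z_0|\le r$. It is attained by some entry $(j,i)$ at some point $z_*$ of the circle.

By Bernstein's inequality, the derivative of this entry is bounded by $n\mathfrak m/r$ on the disc. The entry therefore has modulus at least $\mathfrak m/2$ at all points of $\mathcal Z$ within distance $r/2n$ of $z_*$. These include $2d$ consecutive points.

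At each of them, Eq. (2.5) gives
$$
|\det(W-z)|=s_{\min}(W-z)\,\|\operatorname{adj}(W-z)\|\le\varepsilon n\mathfrak m .
$$
Hence row $j$ of the adjugate, divided by its $i$th entry, satisfies Eq. (2.6). This proves the claim.

Now fix $i$ and put $n'=n-1$. Let $\boldsymbol\xi,\boldsymbol\zeta\in\mathbb C^m$ be the $i$th rows of $X$ and $Z$. Let $X',Z'$ consist of the other rows, which generate a $\sigma$-field $\mathcal F_i$. With $A=Z'\Pi/\sqrt{nm}$ and $B=X'\Pi/\sqrt{nm}$, and with the index $i$ placed last,
$$
W=\begin{pmatrix}W'&B\boldsymbol\zeta\\(A\boldsymbol\xi)^T&W_{ii}\end{pmatrix},\qquad W'=\sqrt{nm}\,BA^T-\tau\sqrt{m/n}\,I. \tag{2.7}
$$

Split $\{1,\dots,m\}$ into sets $J$ and $K$ with $|J|=\lceil m/2\rceil$. Subscripts $J$ and $K$ will select columns or coordinates. Let $\mathcal G_i\in\mathcal F_i$ be the event on which the following four properties hold.

- **(G1)** $\|W'\|,\|A\|,\|B\|\le n^4$.
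- **(G2)** $\operatorname{rk}_{n^{-3}}(A)\ge n'-6k$, $\ \operatorname{rk}_{n^{-3}}(A_J)\ge\min(n',|J|)-6k$, and $\operatorname{rk}_{n^{-3}}(B_K)\ge n/3$.
- **(G3)** $\operatorname{rk}_{(1+|\theta|)n^{-8}}(W'-\theta)\ge n'-6k$ for every $\theta\in\mathbb C$.
- **(G4)** If $|J|<n'$, then $\operatorname{rk}_{n^{-3}}(A_J^TB_K)\ge|K|-6k$.

We check that $\mathbb P(\mathcal G_i^c)\le Cn^{-3}$. Property (G1) follows from Eq. (2.4) and $\mathbb E\|A\|_{\rm HS}^2,\mathbb E\|B\|_{\rm HS}^2\le1$. In the other properties, the projection $\Pi$ changes each matrix by rank at most two, so we may apply Lemma 2 to the matrices without $\Pi$.

Property (G2) follows from Lemma 2(a). For (G3), apply Lemma 2(b) on an $n^{-3}$-net of the disc $|\theta|\le2n^4$. The net has $O(n^{14})$ points, and we obtain $\operatorname{rk}_{n^{-3}}(W'-\theta)\ge n'-6k$ throughout the disc. Outside the disc, (G1) gives $s_{\min}(W'-\theta)\ge|\theta|/2$.

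For (G4), choose $J_0\subset J$ with $|J_0|=|K|$. Apply Lemma 2(b), with $p=|K|$, $q=n'$ and $z=0$, to the independent matrices $(Z'_{J_0})^T$ and $(X'_K)^T$. Here $m<2n$, so the resulting threshold for $A_J^TB_K$ is at least $ck^2n^{-3}\ge n^{-3}$.

There are $n^4$ choices of an index $i$ and of $2d$ consecutive points. Since $n^4e^{-ck}=o(n^{-2})$, Theorem 3 follows once we show that, for each choice and on $\mathcal G_i$,
$$
\mathbb P\Big(\{\|W\|\le n^4\}\cap\bigcap_{a=1}^{2d}E_i(z_a)\ \Big|\ \mathcal F_i\Big)\le Ce^{-ck}. \tag{2.8}
$$
From now on we condition on $\mathcal F_i$ and assume $\mathcal G_i$. Either $s_{\min}(W'-z_a)\le\delta$ at $d$ of the points, or $s_{\min}(W'-z_a)>\delta$ at $d$ of them. In each case we call these points $z_1,\dots,z_d$.

#### 2.2.2. The case of a nearly singular minor

Choose unit vectors $v_a$ with $\|(W'-z_a)v_a\|\le\delta$, and let $V=(v_1,\dots,v_d)$. We first show that
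$$
s_{\min}(V)\ge n^{-O(d)}. \tag{2.9}
$$
Let $L_a$ be the Lagrange polynomials for the nodes $z_1,\dots,z_d$. Both $L_a(t)$ and $(L_a(t)-L_a(z_{a'}))/(t-z_{a'})$ have coefficients bounded by $n^{O(d)}$. By (G1), $\|L_a(W')\|\le n^{O(d)}$, and for every unit vector $\alpha\in\mathbb C^d$,
$$
\|L_a(W')V\alpha-\alpha_av_a\|\le n^{O(d)}\delta .
$$
Choosing $a$ with $|\alpha_a|\ge d^{-1/2}$ gives Eq. (2.9).

By Eq. (2.2) and (G2), $\operatorname{rk}_t(V^TA)\ge d-6k$ for some $t=n^{-O(d)}$.

On the event $E_i(z_a)$, write $u=(u',1)$. Equations (2.6) and (2.7) give
$$
\|u'^T(W'-z_a)+(A\boldsymbol\xi)^T\|\le2n\varepsilon .
$$
Multiplying by $v_a$, we obtain $|v_a^TA\boldsymbol\xi|\le4n\delta$. The event in Eq. (2.8) thus implies $\|V^TA\boldsymbol\xi\|\le4n\sqrt d\,\delta$. By Lemma 1, this has probability at most $Ce^{-ck}$.

#### 2.2.3. The case of an invertible minor

Now $G_a=(W'-z_a)^{-1}$ satisfies $\|G_a\|\le1/\delta$. Define
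$$
S_a=W_{ii}-z_a-\boldsymbol\xi^TA^TG_aB\boldsymbol\zeta .
$$
The matrix $W-z_a$ maps the vector $(-G_aB\boldsymbol\zeta,1)$ to $(0,S_a)$. On the event in Eq. (2.8), multiplication by $u^T$ therefore gives
$$
|S_a|\le2n\varepsilon(1+n^4/\delta)\le4n^5\delta,\qquad a=1,\dots,d. \tag{2.10}
$$
Let $\varpi$ be the conditional probability of Eq. (2.10). We bound it in four steps.

*Step 1: Decoupling.*—Replace $(\boldsymbol\xi_K,\boldsymbol\zeta_K)$ by an independent copy, keeping $(\boldsymbol\xi_J,\boldsymbol\zeta_J)$. By the Cauchy–Schwarz inequality, Eq. (2.10) holds both before and after the replacement with probability at least $\varpi^2$.

Let $\Delta\xi,\Delta\zeta\in\mathbb C^K$ be the differences between the two copies, and put
$$
b=B_K\Delta\zeta,\qquad\Gamma=(G_1b,\dots,G_db).
$$
Condition on both copies of the $K$-coordinates. The difference of the two values of $S_a$ is then an affine function of $(\boldsymbol\xi_J,\boldsymbol\zeta_J)$. Its linear part is
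$$
-\boldsymbol\xi_J^TA_J^TG_ab-\Delta\xi^TA_K^TG_aB_J\boldsymbol\zeta_J+\ell(\boldsymbol\xi_J,\boldsymbol\zeta_J). \tag{2.11}
$$
The form $\ell$ comes from $W_{ii}$ and does not depend on $a$. It vanishes if $\Pi=I$.

There are two possibilities for the law of $(\xi,\zeta)$.

- Its complex covariance matrix is nonsingular. We then regard Eq. (2.11), for $a=1,\dots,d$, as a matrix $M$ applied to $\omega=(\boldsymbol\xi_J,\boldsymbol\zeta_J)$. Up to a perturbation of rank one, $M$ contains $-\Gamma^TA_J$ as a submatrix.
- We have $\zeta=\vartheta\xi$ almost surely, with $|\vartheta|=1$. Then $A=\vartheta B$, so $W'$ and $G_a$ are symmetric and the first two terms in Eq. (2.11) are equal. We take $\omega=\boldsymbol\xi_J$. Up to a perturbation of rank one, $M=-2\Gamma^TA_J$.

In both cases, Lemma 1 applies to $\omega$, and
$$
\operatorname{rk}_t(M)\ge\operatorname{rk}_t(A_J^T\Gamma)-1\qquad\text{for all }t>0. \tag{2.12}
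$$

*Step 2: The columns of $\Gamma$ are quantitatively independent.*—We show that, outside an event of probability $Ce^{-ck}$,
$$
s_{\min}(\Gamma)\ge\sigma\quad\text{for a deterministic }\sigma=n^{-O(d)}. \tag{2.13}
$$
For a polynomial $f$ of degree less than $d$, let $\|f\|$ be the Euclidean norm of its coefficients. Suppose that $\|f\|=1$ and write $f(t)=\beta\prod_l(t-\theta_l)$. Then $|\beta|\prod_l(1+|\theta_l|)\ge1$. Hence (G2), (G3) and Eq. (2.2) give
$$
\operatorname{rk}_{n^{-8d-3}}\big(f(W')B_K\big)\ge n/3-6kd\ge n/4 .
$$
By Lemma 1 applied to $\Delta\zeta$, we have $\|f(W')b\|\ge n^{-8d-3}$ except with probability $Ce^{-cn}$.

Take a union bound over an $n^{-14d}$-net of the unit sphere of such polynomials. The net has $e^{O(\log^5n)}$ elements. Also $\mathbb E\|b\|^2\le2n^9$, so $\|b\|\le n^d$ except with probability $e^{-k}$. When this holds, the map $f\mapsto f(W')b$ has norm at most $\sqrt d\,n^{5d}$. Thus, outside an event of probability $Ce^{-ck}$,
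$$
\|f(W')b\|\ge\tfrac12n^{-8d-3}\|f\|\qquad\text{whenever }\deg f<d. \tag{2.14}
$$

For a unit vector $\alpha\in\mathbb C^d$,
$$
\prod_{a}(W'-z_a)\,\Gamma\alpha=f_\alpha(W')b,\qquad f_\alpha(t)=\sum_a\alpha_a\prod_{a'\ne a}(t-z_{a'}).
$$
Evaluating $f_\alpha$ at a node $z_a$ with $|\alpha_a|\ge d^{-1/2}$ shows that $\|f_\alpha\|\ge n^{-O(d)}$. The product on the left has norm at most $n^{O(d)}$. Equation (2.13) now follows from Eq. (2.14).

*Step 3: Enough of the columns survive multiplication by $A_J^T$.*—Assume Eq. (2.13), and put
$$
t=\sigma n^{-15},\qquad\rho=\operatorname{rk}_t(A_J^T\Gamma).
$$
We claim that $\rho\ge2k$. If $|J|\ge n'$, then (G2) and Eq. (2.2) give $\rho\ge d-6k$ at once.

Suppose that $|J|<n'$, so that $m<2n$. Now $A_J^T$ may have a large kernel, and we use the relations $(W'-z_a)G_ab=b$. By Eq. (2.7), they read
$$
\sqrt{nm}\,(B_JA_J^T+B_KA_K^T)\Gamma=\Gamma\Lambda+b\mathbf 1^T,\qquad\Lambda=\operatorname{diag}\big(z_a+\tau\sqrt{m/n}\big).
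$$
Multiplication by $A_J^T$ yields
$$
(A_J^TB_K)(A_K^T\Gamma)=\frac{(A_J^T\Gamma)\Lambda+A_J^Tb\mathbf 1^T}{\sqrt{nm}}-(A_J^TB_J)(A_J^T\Gamma).
$$
Here $\|\Lambda\|\le\sqrt{nm}$ and $\|A_J^TB_J\|\le n^8$. By Eq. (2.1), the right-hand side has $\operatorname{rk}_{2n^8t}$ at most $2\rho+1$. Applying (G4) and Eq. (2.2) to the left-hand side, we get
$$
\operatorname{rk}_{2n^{11}t}(A_K^T\Gamma)\le2\rho+1+6k .
$$
Stacking $A_J^T\Gamma$ and $A_K^T\Gamma$ gives $\operatorname{rk}_{3n^{11}t}(A^T\Gamma)\le3\rho+1+6k$.

On the other hand, $3n^{11}t\le\sigma n^{-3}$, and (G2) with Eq. (2.2) gives $\operatorname{rk}_{\sigma n^{-3}}(A^T\Gamma)\ge d-6k$. Hence $3\rho\ge8k-1$, which proves the claim.

*Step 4: The small-ball bound.*—If Eq. (2.10) holds for both copies, then $\|M\omega-y\|\le8\sqrt d\,n^5\delta$, where $y$ depends only on the conditioned variables. When Eq. (2.13) holds, Step 3 and Eq. (2.12) give $\operatorname{rk}_t(M)\ge k$ with $t=n^{-O(d)}$. Lemma 1 and Step 2 then yield $\varpi^2\le Ce^{-ck}$.

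This proves Eq. (2.8), and with it Theorem 3. ∎

### 2.3. The limiting density: Proof of Theorem 1

Under either hypothesis of the theorem, $\kappa_n\to0$. For $t>0$ define
$$
U_n(z)=\frac1n\log|\det(W-z)|,\qquad U_{n,t}(z)=\frac1n\sum_{l=1}^n\log\max\{s_l(W-z),t\},
$$
where $s_1\ge\dots\ge s_n$ are the singular values. Then $U_n\le U_{n,t}$, and $U_{n,t}$ is Lipschitz with constant $1/t$.

By Lemma 3, for fixed $z$ and $t$, almost surely
$$
U_{n,t}(z)\to U^{(t)}(z):=\int\log\max\{s,t\}\,d\nu_z(s).
$$
The functions $U^{(t)}$ are continuous. As $t\downarrow0$ they decrease to a function $U$ that depends only on $\gamma$ and $\tau$. In particular, for each fixed $z_0$, almost surely
$$
\limsup_nU_n(z_0)\le U(z_0). \tag{2.15}
$$

#### 2.3.1. A lower bound at a nearby point

Fix $z_0$. Apply Lemma 2(b) for every integer $k$ between $\log^2n$ and $n$, allowing for the rank one term $F$. By the Borel–Cantelli lemma, almost surely for all large $n$,
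$$
s_{n-l}(W-z_0)\ge c\,(l/n)^2\qquad\text{for }6\lceil\log^2n\rceil\le l<n. \tag{2.16}
$$
By Theorem 3, almost surely for all large $n$ there is a point $z_n$ with $|z_n-z_0|=n^{-3}$ and $s_{\min}(W-z_n)>e^{-\log^4n}$. Equation (2.16) remains true at $z_n$ with a smaller $c$. For $0<t\le1$ it follows that
$$
U_{n,t}(z_n)-U_n(z_n)\le\frac{6\lceil\log^2n\rceil\log^4n}{n}+\int_0^1\log^+\frac{t}{cx^2}\,dx\le o(1)+C\sqrt t .
$$
Moreover $|U_{n,t}(z_n)-U_{n,t}(z_0)|\le n^{-3}/t$. Letting $n\to\infty$, and then $t\downarrow0$ along a sequence, we obtain almost surely
$$
\liminf_n\ \max_{|z-z_0|=n^{-3}}U_n(z)\ge U(z_0). \tag{2.17}
$$

#### 2.3.2. Existence and universality of the limit

By Fubini's theorem, almost surely Eqs. (2.15) and (2.17) hold for Lebesgue almost every $z_0$. By Lemma 3 and Weyl's majorisation of eigenvalues by singular values, almost surely
$$
\limsup_n\int(\log^+|w|)^2\,d\mu_W(w)<\infty. \tag{2.18}
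$$
Fix a realisation with these properties. The measures $\mu_W$ are tight. Let $\mu$ be a subsequential limit, and put $u(z)=\int\log|z-w|\,d\mu(w)$. By Eq. (2.18), the convergence extends to continuous test functions of logarithmic growth. All limits below are taken along the subsequence.

For any $z_n\to z_0$ and $t>0$,
$$
\limsup U_n(z_n)\le\lim\int\log\max\{|z_n-w|,t\}\,d\mu_W(w)=\int\log\max\{|z_0-w|,t\}\,d\mu(w).
$$
Letting $t\downarrow0$ and using Eq. (2.17), we find that $u\ge U$ almost everywhere.

Conversely, let $\phi\ge0$ be continuous and compactly supported. The function $w\mapsto\int\phi(z)\log|z-w|\,d^2z$ is continuous and grows logarithmically, so $\int\phi U_n\to\int\phi u$. By Eq. (2.18), the functions $U_n$ are uniformly bounded above on the support of $\phi$. Fatou's lemma and Eq. (2.15) give $\int\phi u\le\int\phi U$.

Thus $u=U$ almost everywhere, and $\mu=\Delta U/2\pi$. All subsequential limits therefore coincide. Hence $\mu_W$ converges almost surely to a deterministic probability measure that depends only on $\gamma$ and $\tau$.

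#### 2.3.3. Identification of the limit

For $\gamma>0$, apply this result to Gaussian entries. The Gaussian law of Section 1.1 identifies the limit as $\mu_{\gamma,\tau}$.

For $\gamma=0$, again take Gaussian entries, for which $\kappa_n\to0$ whatever $m$ is. Choose $n_1<n_2<\cdots$ so that, for $n\ge n_l$ and $m=ln$, the measure $\mathbb E\mu_W$ is within $1/l$ of $\mu_{1/l,\tau}$ in the bounded Lipschitz metric. Put $m(n)=ln$ for $n_l\le n<n_{l+1}$. Then $n/m\to0$, and by Eq. (1.2),
$$
\mathbb E\mu_W\to\lim_{l\to\infty}\mu_{1/l,\tau}=\mu_{0,\tau}.
$$
The limit does not depend on the entries or on the sequence $m(n)$, so the proof is complete. ∎

### 2.4. Long time series: Proof of Theorem 2

If $\mathbb E|\xi\eta|^2<\infty$, then $\kappa_n\to0$ and Theorem 1 applies.

Otherwise, the real or imaginary part $R$ of $\xi\bar\eta$ has infinite variance. Let $R_1,R_2,\dots$ be independent copies of $R$. The concentration inequality of Esseen (1968) states that
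$$
\sup_x\mathbb P\Big(\Big|\sum_{j\le m}R_j-x\Big|\le L\Big)\le\frac{CL}{\sqrt{m\,\mathbb E\min\{(R_1-R_2)^2,L^2\}}}.
$$
Take $L=3n\sqrt{nm}$. For fixed $n$, the right-hand side tends to zero as $m\to\infty$. We may therefore choose $m(n)\ge n^2$ so that $\mathbb P(|D_{11}|\le3n)\le n^{-2}$.

By Eq. (2.3), with probability at least $1-3/n$ we have $\min_i|D_{ii}|>3n$, $\|W^\circ\|\le n$ and $\|F\|\le n$. On this event every eigenvalue of $W$ has modulus at least $n$, so $\mu_W$ does not converge to a probability measure. ∎

## 3. Conclusions

The complex Marčenko–Pastur law [Eqs. (1.1) and (1.2)] holds for every pair of entries with finite variances and every positive limiting aspect ratio. It depends on the entries only through their correlation. Square integrability of the product $\xi\eta$ is exactly what is needed to extend it to all longer time series.

These results concern the macroscopic density. They do not establish the absence of outliers, or the universality of the complementary error function profile that Kanzieper and Singh found at the edge. Quaternion entries are not treated.

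## Appendix A. Two estimates for rectangular random matrices

**Lemma 1.** *Let $\omega_1,\dots,\omega_N$ be i.i.d. random vectors in $\mathbb C^e$, where $e\in\{1,2\}$, with finite second moments and a nonsingular complex covariance matrix. Put $\omega=(\omega_1,\dots,\omega_N)$. For every deterministic matrix $M$ with $eN$ columns, every vector $y$ and every $t>0$,*
$$
\mathbb P\big(\|M\omega-y\|\le ct\sqrt l\big)\le Ce^{-cl},\qquad l=\operatorname{rk}_t(M).
$$
*The constants depend only on the law of $\omega_1$.*

*Proof.*—Projecting onto the first $l$ left singular vectors gives $\|M\omega-y\|\ge t\|R\omega-y'\|$, where $R$ has $l$ orthonormal rows and $y'$ is deterministic. Write $R=(R_1,\dots,R_N)$ in blocks of $e$ columns. The numbers $h_j=\|R_j\|_{\rm HS}^2$ satisfy $h_j\le2$ and $\sum_jh_j=l$.

Choose $L$ so large that $\mathbb P(\|\omega_1\|\le L)\ge1/2$ and the covariance of $\omega_1$, conditioned on this event, is at least $c_0^2I$ for some $c_0>0$. Let $S=\{j:\|\omega_j\|\le L\}$. By Hoeffding's inequality, $\sum_{j\in S}h_j\ge l/4$ except with probability $\exp(-l/16)$.

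Condition on such a set $S$ and on the $\omega_j$ with $j\notin S$. Then $g=\|R\omega-y'\|$ is a convex 1-Lipschitz function of independent vectors of norm at most $L$, and $\mathbb Eg^2\ge c_0^2l/4$. For such functions, the inequality of Talagrand (1995) gives
$$
\mathbb P(|g-\operatorname{med}g|\ge s)\le4\exp(-s^2/16L^2).
$$
Integration shows that $\operatorname{med}g\ge c_0\sqrt l/2-8L$. A second application of the inequality proves the lemma for large $l$. Bounded values of $l$ are absorbed in $C$. ∎

**Lemma 2.** *Let $X,Z$ be $p\times q$ matrices, $p\le q$, whose pairs of entries $(x_{ij},z_{ij})$ are i.i.d., with both components of finite nonzero variance. Let $1\le k\le p$ be an integer and let $z\in\mathbb C$.*

*(a) With probability at least $1-Cpe^{-ck}$,*
$$
\operatorname{rk}_{c\sqrt q\,k/p}(X)\ge p-2k .
$$

*(b) With probability at least $1-Cp^2e^{-ck}$,*
$$
\operatorname{rk}_{c(k/p)^2}\big(XZ^T/\sqrt{pq}-z\big)\ge p-5k .
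$$

*The constants depend only on the two marginal laws.*

*Proof.*—For a matrix with linearly independent rows, the negative second moment identity (Tao and Vu 2010) states that $\sum_ls_l^{-2}=\sum_l\operatorname{dist}_l^{-2}$. Here $\operatorname{dist}_l$ is the distance from row $l$ to the span of the others. Consequently, if there are at most $p$ rows and all these distances are at least $h$, then at most $k$ singular values are smaller than $h\sqrt{k/p}$.

(a) We may assume $2k<p$. Keep the first $p-k$ rows of $X$. For each of them, the span of the other kept rows has codimension at least $q-p+k\ge qk/p\ge k$. Apply Lemma 1 to the projection onto the orthogonal complement of this span. Outside an event of probability $Cpe^{-ck}$, all the distances are at least $c\sqrt{qk/p}$. The claim follows.

(b) We may assume $5k<p$. Keep the first $p-4k$ rows of $XZ^T/\sqrt{pq}-z$, and fix one of them, say row $i$. Deleting column $i$ can only decrease its distance to the span of the other kept rows.

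After this deletion, the other kept rows span a subspace $H\subset\mathbb C^{p-1}$ of codimension at least $4k$. Row $i$ becomes $Z'\mathbf x/\sqrt{pq}$, where $\mathbf x$ is row $i$ of $X$ and $Z'$ is $Z$ without row $i$. The pair $(H,Z')$ is independent of $\mathbf x$.

By part (a) and Eq. (2.2), except with probability $Cpe^{-ck}$,
$$
\operatorname{rk}_{c\sqrt q\,k/p}(P_{H^\perp}Z')\ge2k .
$$
Lemma 1 then bounds the distance below by $c(k/p)^{3/2}$, except with probability $Ce^{-ck}$. A union bound over $i$ and the negative second moment identity finish the proof. ∎

## Appendix B. The limiting distribution of singular values

**Lemma 3.** *Assume Eq. (1.3), $n/m\to\gamma\in[0,1]$ and $\kappa_n\to0$. For each $z\in\mathbb C$, the empirical distribution $\nu_{n,z}$ of the singular values of $W-z$ converges weakly, almost surely, to a compactly supported probability measure $\nu_z$ that depends only on $\gamma$, $\tau$ and $z$. Moreover, almost surely*
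$$
\limsup_n\frac1n\sum_l\big(\log^+s_l(W)\big)^2<\infty. \tag{B.1}
$$

*Proof.*—Changing one row of $(X,Y)$ changes $W$ by rank at most two. If $f$ has total variation $v$, this changes $\int f\,d\nu_{n,z}$ by at most $2v/n$. The bounded differences inequality gives
$$
\mathbb P\Big(\Big|\int f\,d\nu_{n,z}-\mathbb E\int f\,d\nu_{n,z}\Big|>t\Big)\le2\exp(-nt^2/2v^2). \tag{B.2}
$$
Take $z=0$ and $f(s)=\min\{\log^+s,\,4\log n\}^2$. Then $f(s)\le s$, so Eqs. (2.4) and (B.2) and the Borel–Cantelli lemma prove Eq. (B.1).

By Eq. (B.2), it remains to prove that $\mathbb E\nu_{n,z}$ converges. We use Mirsky's inequality
$$
\sum_l|s_l(M)-s_l(N)|\le\|M-N\|_{\rm tr}.
$$
Together with Eq. (2.3), it allows us to replace $W$ by $W^\circ$.

Let $\xi_L=\xi\mathbf 1_{|\xi|\le L}-\mathbb E\,\xi\mathbf 1_{|\xi|\le L}$, define $\eta_L$ likewise, and let $W_L^\circ$ be the corresponding matrix. Computing Hilbert–Schmidt norms as in Eq. (2.3), we obtain
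$$
\frac1n\mathbb E\|W^\circ-W_L^\circ\|_{\rm tr}\le(\mathbb E|\xi-\xi_L|^2)^{1/2}+(\mathbb E|\eta-\eta_L|^2)^{1/2}. \tag{B.3}
$$
The right-hand side does not depend on $n$ and tends to zero as $L\to\infty$.

Fix $L$, and consider the expected normalised trace of a word of length $p$ in $W_L^\circ$ and its adjoint. It equals $n^{-1}(nm)^{-p/2}$ times a sum over closed walks $i_1j_1i_2\cdots i_pj_pi_1$ in the complete bipartite graph of rows and columns, subject to $i_t\ne i_{t+1}$ cyclically. A walk contributes only if each of its edges is used at least twice.

Suppose such a walk has $a$ distinct row vertices and $b$ distinct column vertices. Then $a+b\le p+1$. Since $i_t\ne i_{t+1}$, every column vertex is visited at least twice, so $b\le p/2$. The walks of a given shape contribute a bounded expectation times
$$
(1+o(1))\,n^{a+b-p-1}(n/m)^{p/2-b}.
$$
Only shapes with $a+b=p+1$ survive. These are trees with every edge traversed once in each direction, and there are at most $4^p$ of them.

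A step from a row to a column carries an unconjugated entry, and the reverse step carries a conjugated one. Each edge therefore contributes one of
$$
\mathbb E|\xi_L|^2,\qquad\mathbb E|\eta_L|^2,\qquad\mathbb E\,\xi_L\bar\eta_L,\qquad\mathbb E\,\bar\xi_L\eta_L .
$$
The limit is a fixed polynomial in these four numbers and $\sqrt\gamma$, and its modulus is at most $4^p$.

By the method of moments, the expected singular value distribution of $W_L^\circ-z$ converges to a measure supported in $[0,4+|z|]$. As $L\to\infty$, the four numbers tend to $1,1,\tau,\tau$. These measures thus converge to a measure $\nu_z$ determined by $\gamma$, $\tau$ and $z$. By Eq. (B.3), $\mathbb E\nu_{n,z}\to\nu_z$. ∎
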